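# First-best targeting in experiments with unknown interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies how to learn whom to treat, person by person, when spillovers travel over a single unobserved network. First, we introduce an echo experiment, which uses the responses to one perturbation as the next perturbation. On an undirected network with known degrees, it measures the spillover that each person generates without recovering any link. Second, for person-specific concave spillovers, we design a $T$-wave experiment whose regret against the first-best allocation is of order $T^{-1/2}$, up to logarithms and a term that vanishes for large degrees. The rate does not depend on the size or density of the network. Third, we show that in large networks the minimax regret is, up to logarithms, $T^{-1/2}$ with link data and $T^{-1/2}+\zeta$ without, where $\zeta$ measures unreciprocated influence.

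*Keywords:* Experimental Design, Spillovers, Targeting, Minimax Regret.
*JEL Codes:* C14, C31, C90, D85.

## 1 Introduction

A policymaker facing treatment costs would like to treat the people whose treatment helps others most. An experiment shows how much each person gains when others are treated, but it does not show whose treatment produced the gain. The usual remedy is a network census, which is expensive (Breza et al., 2020).

Viviano and Rudder (2026) show that useful policies can be learned without a census. They perturb treatment probabilities in pairs of large, comparable clusters and optimize a rule with a few parameters. Such a rule assigns the same probability to everyone with the same covariates, so it generally falls short of the first best. They leave open how to use partial network information, what network data are worth, and how to handle degrees proportional to the sample size.

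This paper addresses these three questions in a single network, without clusters. The researcher follows the same people for $T$ waves and knows only how many contacts each has. The idea is to use reciprocity. If links are mutual, the paths along which a person affects others are also the paths along which others affect her. We therefore measure everyone's sensitivity to spillovers, and then perturb each person's treatment probability in proportion to her sensitivity per contact. Each person's response to this second perturbation reveals the spillover she generates.

There are three contributions. First, we show that after a calibration stage, one wave gives a nearly unbiased estimate of the product of the unknown exposure matrix, *or of its transpose*, with any chosen vector (Theorem 3.1). This requires only that the unknown spillover functions be Lipschitz. It yields estimates of all $N$ individual marginal policy effects at once.

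Second, we design a sequential experiment that competes with the best allocation of a planner who knows the network and all responses. With concave spillovers, its per-capita regret is at most of order
$$T^{-1/2}\log^3T+\rho\log^2T+\zeta$$
(Theorem 4.1). The term $\rho$ reflects the indivisibility of treatments. It is zero for linear spillovers and vanishes as degrees grow. The index $\zeta$ is zero when links are mutual, degrees are correctly reported, and everyone responds to spillovers. The constant depends on the strength of responses and on the ratio of average to minimum degree. It does not depend on the population size, the maximum degree, or the number of policy parameters. Shocks may be arbitrarily dependent across people and over time.

Third, we give matching lower bounds over all adaptive designs (Theorem 5.1). In large networks with small $\rho$, and up to logarithms, the minimax regret is $T^{-1/2}$ when all links are observed and $T^{-1/2}+\zeta$ when they are not. Thus $\zeta$ measures the worst-case value of a census. When $\zeta=0$, a census does not improve the rate.

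These results require a panel, treatments that can be switched between waves, and separable direct and spillover effects. The learned policy applies to the people in the panel. The results concern rates, and we have not optimized the constants.

The closest work studies individual targeting on an unknown network. In our notation, and per person and wave, Agarwal et al. (2024) obtain in-sample regret $\tilde O(N^{1/3}2^{2d/3}T^{-1/3})$ when each outcome depends on at most $d$ treatments. Wang et al. (2026) obtain $\tilde O(d^{2/3}T^{-1/3})$ in a linear model. Gleich et al. (2026) learn the network jointly with the policy, with guarantees that deteriorate with $N$. These papers allow forms of interference that we exclude, and their methods estimate the links. Under reciprocity we obtain the in-sample rate $T^{-1/3}$, up to logarithms and the term $\rho$, with no factor in $N$ or $d$, and we show that it is optimal. To our knowledge, ours are the first guarantees against the first best that remain informative on an unknown network when $T$ is much smaller than the degree.

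We also relate to targeting with observed networks (Viviano, 2019; Galeotti et al., 2020), to seeding with little network information (Banerjee et al., 2019; Akbarpour et al., 2020), and to estimation of total effects without network data (Cortez et al., 2022).

Several ideas come from other fields. Scellier and Bengio (2017) compute gradients in symmetrically coupled neural networks through a second, nudged run. Shakarami et al. (2022) use symmetry to steer an unknown linear-quadratic network game. Boullé et al. (2024) and Halikias et al. (2026) study what is lost when one can multiply by a matrix but not by its transpose. Randomized differentiation follows Polyak and Tsybakov (1990) and Flaxman et al. (2005), and our inner optimization is the saddle-point method of Nemirovski et al. (2009). Our lower bounds use Assouad's method (Tsybakov, 2009) and the trade-off between information and regret in Hao et al. (2020).

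## 2 Setup and overview

### 2.1 Notation

There are $N$ people and $T\ge2$ waves. In wave $t$ the researcher chooses treatments $D_t\in\{0,1\}^N$, using past data and fresh random numbers, and observes outcomes $Y_t\in\mathbb R^N$, net of treatment costs. Person $i$'s *exposure* is $(PD_t)_i$, where $P$ is an unknown nonnegative matrix with unit row sums. The leading case is
$$P_{ij}=A_{ij}/d_i,\qquad d_i=\sum_jA_{ij},\qquad A=A^\top, \tag{1}$$
for an undirected, possibly weighted, network $A$.

A *policy* $\pi\in[0,1]^N$ treats each person $i$ independently with probability $\pi_i$, and $\mathbb E_\pi$ is the expectation over these assignments. We write $\mathbf 1$ for the vector of ones. Products and ratios of vectors, such as $v/r$, are coordinatewise. The letter $C$ denotes a universal constant whose value may change.

### 2.2 Overview: a linear world

Suppose that (1) holds and that person $i$'s expected outcome is $s_i(P\pi)_i$, with unknown $s_i\neq0$. Treating $j$ generates the total spillover $\sum_iP_{ij}s_i$. This is a column sum, whereas each outcome depends on a row of $P$.

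First raise all treatment probabilities by $\eta$. Person $i$'s expected outcome changes by $\eta s_i$, which reveals $s_i$. Next, instead raise each person $i$'s probability by $\eta s_i/d_i$. Person $j$'s expected outcome changes by
$$\eta s_j\sum_i\frac{A_{ji}}{d_j}\frac{s_i}{d_i}=\frac{\eta s_j}{d_j}\sum_iP_{ij}s_i .$$
The factor in front is known, so $j$'s own outcome reveals the spillover that $j$ generates. We call the second perturbation an *echo*. The same two perturbations serve everyone, however large or dense the network.

### 2.3 Formal model

Let $\mathcal F_t$ be generated by the random numbers and shocks of waves $1,\dots,t$, and write $\mathbb E_{t-1}=\mathbb E[\,\cdot\mid\mathcal F_{t-1}]$.

**Assumption 2.1 (Model).** For all $i$ and $t$,
$$Y_{it}=b_iD_{it}+g_i\big((PD_t)_i\big)+\nu_{it},$$
where:

(i) $|b_i|\le1$, and $g_i:[0,1]\to\mathbb R$ is 1-Lipschitz with $g_i(0)=0$;

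(ii) $\mathbb E[\nu_{it}^2]\le1$, and the random numbers of wave $t$ are independent of $(\mathcal F_{t-1},\nu_t)$.

The direct effects $b_i$ and the functions $g_i$ are unknown and person-specific. The shocks need not have mean zero. They may contain individual effects, time effects, and any dependence across people or waves.

Define
$$V(\pi)=\frac1N\sum_i\Big\{b_i\pi_i+g_i\big((P\pi)_i\big)\Big\},\qquad W(\pi)=\mathbb E_\pi[V(D)].$$
For a binary vector $D$, $V(D)$ is the average outcome net of shocks, so $W(\pi)$ is the welfare of policy $\pi$. Fix a known nonempty compact convex set $\Pi\subseteq[0,1]^N$ of admissible policies. Our benchmark is
$$W^*=\sup\big\{\mathbb E[V(D)]:\ D\text{ a random vector in }\{0,1\}^N,\ \mathbb E[D]\in\Pi\big\}.$$
For $\Pi=[0,1]^N$ this is the first best, $\max_DV(D)$. Other choices impose a budget in expectation, or require equal probabilities within covariate cells. The set $\Pi$ restricts the final policy but not the experiment.

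The researcher has two pieces of side information. The first is a vector of *reported relative degrees* $r_i\ge1$, ideally $r_i=d_i/\min_jd_j$. We write $R=N^{-1}\sum_ir_i$. The second is an interval $[\beta_0-\kappa,\beta_0+\kappa]\subseteq[0,1]$, with $\kappa>0$, on which spillovers are expected to be active. Person $i$ is *responsive* if $g_i'\ge\kappa$ almost everywhere on this interval, or if $g_i'\le-\kappa$ almost everywhere on it. We do not assume that this information is correct. Its errors enter through the following index.

**Definition 2.1 (Unreciprocated influence).**
$$\zeta=\frac1N\sum_{i,j}\Big|P_{ij}-\frac{r_j}{r_i}P_{ji}\Big|+\frac1N\sum_{j\text{ not responsive}}r_j .$$

Under (1), the first term is zero if $r$ is proportional to the degrees. It is at most $2u/(1-u)$ if the degrees are reported with relative error at most $u<1$. The researcher does not need to know $\zeta$.

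**Definition 2.2 (Granularity).**
$$\rho=\max_i\Big\{P_{ii}+\sup_{\pi\in[0,1]^N}\big|\mathbb E_\pi[g_i((PD)_i)]-g_i((P\pi)_i)\big|\Big\}.$$

In an unweighted network with no self-links and minimum degree $d$, each exposure has variance at most $1/(4d)$. Hence $\rho\le1/(2\sqrt d)$ in general, $\rho\le1/(8d)$ if each $g_i'$ is 1-Lipschitz, and $\rho=0$ if each $g_i$ is linear.

### 2.4 Illustrative examples

**Example 2.1 (Decreasing returns).** Let (1) hold and $g_i(x)=\phi_ix-\phi_i'x^2$ with $\phi_i'\ge0$. This is Example 2.1 of Viviano and Rudder (2026), with person-specific coefficients and without the interaction between own treatment and exposure. Saturating responses $g_i(x)=s_i\min\{x,x_i^0\}$ are also allowed, and different people may have different functional forms.

**Example 2.2 (Endogenous peer effects).** Let $Y=\phi_1D+\phi_2GD+\gamma GY+u$, where $0\le\gamma<1$ and $G$ is the row normalization of an unweighted undirected network. After rescaling outcomes, the reduced form satisfies Assumption 2.1 with
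$$b_i=\phi_1,\qquad g_i(x)=\frac{\gamma\phi_1+\phi_2}{1-\gamma}\,x,\qquad P=(1-\gamma)\sum_{q\ge0}\gamma^qG^{q+1}.$$
The matrix $P$ may be dense even when $G$ is sparse. Still, $d_iP_{ij}=d_jP_{ji}$ for the degrees $d_i$ of the original network, and $\rho\le1/\min_id_i$.

## 3 Single-wave measurements

### 3.1 Experimental design

A *contrast* with bound $\Omega$ is a random pair $(\omega,\pi)\in\mathbb R\times[0,1]^N$ with $\mathbb E_{t-1}[\omega]=0$ and $|\omega|\le\Omega$. To run it in wave $t$, draw the pair, assign treatments according to $\pi$, and record
$$Z=\omega\,(Y_t-\hat bD_t),$$
where $\hat b$ is the estimate of direct effects from Step 1 below.

The argument in Section 2.2 used linearity. We restore approximate linearity by design. Randomizing the baseline probability smooths every $g_i$, and a high-order difference then isolates the linear term. Fix an integer $k\ge1$, let $h=\kappa/(4k)$, and set
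$$c_\ell=\frac{(-1)^{\ell+1}(k!)^2}{\ell\,(k-\ell)!\,(k+\ell)!}\quad(\ell=\pm1,\dots,\pm k),\qquad S=\sum_\ell|c_\ell| .$$
For $v\in[-1,1]^N$, the *contrast in direction $v$* draws independent $U_1,\dots,U_{2k+1}$ uniformly on $[-1,1]$, independently draws $\ell$ with probability $|c_\ell|/S$, and sets
$$a=\beta_0+h\sum_{q=1}^{2k+1}U_q,\qquad \pi=a\mathbf 1+\ell hv,\qquad \omega=\operatorname{sign}(c_\ell)\,S/h. \tag{2}$$
All probabilities lie within $(3k+1)h\le\kappa$ of $\beta_0$. Since $c_{-\ell}=-c_\ell$ and $|c_\ell|\le1/|\ell|$, this is a contrast with bound
$$\Omega=8k(1+\log k)/\kappa .$$
We write $\Lambda=\Omega/\kappa$.

> **Algorithm 1 (Calibration, probes and echoes).** Inputs: integers $m,k\ge1$.
>
> 1. Run the policy $\frac12\mathbf 1$ for $m$ waves. Let $\hat b_i$ be the average of $4(D_{it}-\frac12)Y_{it}$, clipped to $[-1,1]$.
> 2. Run the contrast in direction $\mathbf 1$ for $m$ waves. Let $\tilde\lambda_i$ be the average of $Z_i$. Let $\hat\lambda_i$ be a point nearest to $\tilde\lambda_i$ in $\{\lambda:|\lambda|\ge\kappa\}$.
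> 3. In any later wave, $\mathrm{Probe}(v)$ runs the contrast in direction $v$ and returns $Z/\hat\lambda$. Define $\mathrm{Echo}(v)=r\,\mathrm{Probe}(v/r)$.

### 3.2 Bias, variance and individual marginal effects

Throughout, let $\varepsilon=\rho+m^{-1/2}$.

**Theorem 3.1 (Measuring $P$ and its transpose).** *Let Assumption 2.1 hold and let $4^{-k}\le m^{-1/2}$. There are nonnegative random variables $\delta_j$, determined by the first $2m$ waves, whose average $\bar\delta$ satisfies*
$$\mathbb E[\bar\delta]\le29R\Lambda\varepsilon+\zeta,$$
*and for which the following holds. For every later wave $t$, every $\mathcal F_{t-1}$-measurable $v\in[-1,1]^N$, and every $j$,*
$$\big|\mathbb E_{t-1}[\mathrm{Probe}_j(v)]-(Pv)_j\big|\le\delta_j,\qquad \mathbb E[\mathrm{Probe}_j(v)^2]\le16\Lambda^2,$$
$$\big|\mathbb E_{t-1}[\mathrm{Echo}_j(v)]-(P^\top v)_j\big|\le\delta_j,\qquad \mathbb E[\mathrm{Echo}_j(v)^2]\le16r_j^2\Lambda^2 .$$

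Appendix A.2.1 contains the proof. Taking $k$ of order $\log m$ makes $\Lambda$ polylogarithmic. The experiment can then stand in for the matrix $P$ in any computation that uses only noisy products with $P$ and $P^\top$.

One example is the marginal policy effect of treating person $j$,
$$M_j(\pi)=N\frac{\partial V(\pi)}{\partial\pi_j}=b_j+\sum_iP_{ij}\,g_i'\big((P\pi)_i\big).$$
Let $\pi\in[\eta,1-\eta]^N$ for some $\eta>0$. For $m$ waves, run the contrast equal to $(\pm1/\eta,\ \pi\pm\eta\mathbf 1)$, with a common sign chosen uniformly. Let $\hat s$ be the average of $Z$, clipped to $[-1,1]^N$. Let $\hat M$ equal $\hat b$ plus the average of $m$ runs of $\mathrm{Echo}(\hat s)$.

**Corollary 1 (Individual marginal effects).** *Under the conditions of Theorem 3.1, if each $g_i'$ is 1-Lipschitz, then*
$$\frac1N\sum_j\mathbb E\big|\hat M_j-M_j(\pi)\big|\le\eta+\frac{10\varepsilon}{\eta}+39R\Lambda\varepsilon+\zeta .$$

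Appendix A.2.2 contains the proof. The estimator uses $4m$ waves in total, for all $N$ effects, and does not require concavity.

## 4 Multi-wave experiment: regret guarantees

**Assumption 4.1 (Decreasing returns).** Each $g_i$ is concave.

We require neither differentiability nor strong concavity. Instead of estimating derivatives of $g_i$, the design measures $g_i$ on a geometric grid around $i$'s current exposure. Mixing the current policy with "treat all" or "treat none" traces this grid for everyone at once. The design then maximizes the fitted welfare function using probes and echoes.

> **Algorithm 2 (Multiple-wave experiment).** Set $L=k=\lceil\log_2T\rceil$ and $m=\lfloor T/(9L^2)\rfloor$. If $m=0$, return any policy in $\Pi$. Otherwise set $\alpha=1/(\Lambda\sqrt m)$, run Steps 1–2 of Algorithm 1, choose any $\bar\pi\in\Pi$, and repeat the following epoch $L$ times.
>
> (a) *Exposures.* Let $\hat x$ be the average of $m$ runs of $\mathrm{Probe}(\bar\pi)$, clipped to $[0,1]^N$.
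>
> (b) *Responses.* For each $o\in\{0,1\}$ and $l\in\{0,\dots,L\}$, run for $m$ waves the contrast equal to $(2,\ \bar\pi+2^{-l}(o\mathbf 1-\bar\pi))$ or $(-2,\ \bar\pi)$ with equal probability. Let $\hat u^{o,l}$ be the average of $Z$.
>
> (c) *Fit.* For each $i$, take as knots $\hat x_i$ and $z_i^{o,l}=\hat x_i+2^{-l}(o-\hat x_i)$. Consider the concave 1-Lipschitz functions $f$ on $[0,1]$ that are linear between consecutive knots and vanish at $\hat x_i$. Let $\hat g_i$ minimize $\max_{o,l}|f(z_i^{o,l})-\hat u_i^{o,l}|$ among them.
>
> (d) *Optimize.* Start at $\pi^1=\bar\pi$ and $y^1=0$. For $s=1,\dots,m$, use two waves to obtain $p^s=\mathrm{Probe}(\pi^s)$ and $q^s=\mathrm{Echo}(y^s)$. Choose $\chi_i^s\in\arg\max_{x\in[0,1]}\{\hat g_i(x)-y_i^sx\}$, and set
> $$\pi^{s+1}=\mathrm{Proj}_\Pi\big[\pi^s+\alpha(\hat b+q^s)/r\big],\qquad y^{s+1}=\mathrm{clip}_{[-1,1]}\big[y^s-\alpha(p^s-\chi^s)\big].$$
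> The projection is in the norm $\|\pi\|_r^2=\sum_jr_j\pi_j^2$.
>
> (e) *Update.* Replace $\bar\pi$ by $\pi^+=m^{-1}\sum_{s=1}^m\pi^s$.
>
> Return the final $\bar\pi$ as $\hat\pi$.

The algorithm uses $m(2L^2+5L+2)\le T$ waves. Step (c) is a linear program of size $O(\log T)$ for each person. Ties are broken by a fixed measurable rule.

### 4.1 Regret guarantees

**Theorem 4.1 (Regret against the first best).** *Let Assumptions 2.1 and 4.1 hold. For every $N$, $P$, $\Pi$ and $T\ge2$, Algorithm 2 satisfies*
$$W^*-\mathbb E[W(\hat\pi)]\le C\left\{\frac{R\log^2T}{\kappa^2}\Big(\frac{\log T}{\sqrt T}+\rho\Big)+\zeta\right\}. \tag{3}$$
*If $P$ is observed, a variant of the algorithm has regret at most $C\sqrt{\log T}\,(T^{-1/2}\log T+\rho)$.*

Appendix A.2.3 contains the proof. The main step shows that each epoch halves the distance to the optimal welfare, up to estimation error. The bound allows degrees proportional to $N$. It also allows hubs, because $R$ involves the average degree rather than the maximum.

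**Corollary 2 (In-sample regret).** *Under the same assumptions, run Algorithm 2 with horizon $\lceil T^{2/3}\rceil$ and use $\hat\pi$ in the remaining waves. Then*
$$W^*-\frac1T\sum_{t=1}^T\mathbb E[V(D_t)]\le C\left\{\frac{R\log^2T}{\kappa^2}\Big(\frac{\log T}{T^{1/3}}+\rho\Big)+\zeta\right\}.$$

This follows from (3), because $|V|\le2$ and so each experimental wave loses at most 4.

With linear spillovers, three batches of waves suffice and the logarithms disappear.

**Proposition 4.2 (Linear spillovers).** *Let Assumption 2.1 hold with $g_i(x)=s_ix$, and let $m=\lfloor T/3\rfloor\ge1$. In Algorithm 1, replace (2) by the contrast $(\pm2,\ (\mathbf 1\pm v)/2)$, with a common sign chosen uniformly. Let $\hat s$ be $\tilde\lambda$ clipped to $[-1,1]^N$, and let $\hat M$ equal $\hat b$ plus the average of $m$ runs of $\mathrm{Echo}(\hat s)$. Then any $\hat\pi\in\arg\max_{\pi\in\Pi}\hat M^\top\pi$ satisfies*
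$$W^*-\mathbb E[W(\hat\pi)]\le\frac{79R}{\kappa}\Big(\frac1{\sqrt m}+\max_iP_{ii}\Big)+\zeta .$$

Appendix A.2.4 contains the proof.

**Remark 1 (Comparison with cluster designs).** Theorem 5.1 of Viviano and Rudder (2026) optimizes $p$ policy parameters using at least $2(T/p+1)$ comparable clusters. With strong concavity and large clusters, it gives a rate of order $1/T$ for fixed $p$. Theorem 4.1 concerns a harder benchmark, with up to $N$ parameters and one network, and its slower rate is unavoidable by Theorem 5.1 below. Taking $\Pi$ to be the policies that are constant within covariate cells gives a guarantee for their main policy class, within our model, with no dependence on $p$.

## 5 The value of network data

We now ask how much a census of links would help. Set $\Pi=[0,1]^N$, $r=\mathbf 1$, $\beta_0=1/2$ and $\kappa=1/4$. Let $\mathcal M(z)$ be the class of models that satisfy Assumptions 2.1 and 4.1 with $\rho\le T^{-1/2}$ and $\zeta\le z$. Define
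$$\mathcal R(z)=\inf_{\text{designs}}\ \sup_{\mathcal M(z)}\ \big\{W^*-\mathbb E[W(\hat\pi)]\big\}.$$
The infimum is over all adaptive, randomized $T$-wave experiments and all estimators $\hat\pi$. Let $\mathcal R^{\rm links}(z)$ be the same quantity when the design and the estimator may depend on $P$. Let $\mathcal R^{\rm in}(z)$ be the minimax in-sample regret, as in Corollary 2, when $P$ is unknown.

**Theorem 5.1 (Minimax regret with and without links).** *Let $N$ be a multiple of 4, $2\le T\le N/4$, and $0\le z\le1/2$. Then*
$$\frac1{120}\Big(\frac1{\sqrt T}+z\Big)\le\mathcal R(z)\le C\Big(\frac{\log^3T}{\sqrt T}+z\Big),$$
$$\frac1{60\sqrt T}\le\mathcal R^{\rm links}(z)\le\frac{C\log^{3/2}T}{\sqrt T},\qquad\quad \frac{1}{180\,T^{1/3}}\le\mathcal R^{\rm in}(0)\le\frac{C\log^3T}{T^{1/3}} .$$
*The lower bounds already hold with linear spillovers and independent standard normal shocks.*

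Appendix A.2.5 contains the proof. The gain from a census, $\mathcal R(z)-\mathcal R^{\rm links}(z)$, is therefore of exact order $z$ once $z$ exceeds a sufficiently large multiple of $T^{-1/2}\log^{3}T$. For linear spillovers, Proposition 4.2 removes the logarithms from the upper bounds on $\mathcal R(z)$ and $\mathcal R^{\rm in}(0)$.

**Remark 2 (Why each condition is needed).** The proof gives a lower bound of order $z$ when the only defect is that links are asymmetric. The same instances can be read as undirected networks whose degrees are not reported. The proof also gives a constant lower bound on undirected networks with correctly reported degrees, when half of the people do not respond. So if any one of the three conditions fails by a constant, small regret can require a number of waves of order $N$. When all three hold, the number of waves needed does not depend on $N$.

## 6 Conclusions

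Repeated experiments on one undirected network can replace link data for first-best targeting. Knowing each person's degree is enough to attain, up to logarithms, the minimax rate of a researcher who observes every link. What a census adds is information about influence that is not reciprocated.

Three questions remain open. We have not shown that the term $\rho$ is necessary, and it matters for nonlinear spillovers on networks with small degrees. We have not determined the optimal dependence on $R$ and $\kappa$. Finally, Theorem 4.1 excludes threshold effects and interactions between own treatment and exposure, both of which can make welfare non-concave.

## Appendix A. Derivations

We repeatedly use the following *averaging bound*. Suppose $m$ variables are recorded in distinct, prespecified waves, each with second moment at most $\sigma^2$. Then their average differs from the average of their conditional expectations by at most $\sigma/\sqrt m$ in $L^2$, because martingale differences are orthogonal. We also use $\kappa\le1/2$, $R\ge1$ and $\Lambda\ge k$.

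### A.1 Lemmas

#### A.1.1 Lemmas for single-wave measurements

**Lemma A.1 (Contrasts).** *Let $e_i=\rho+|\hat b_i-b_i|$. Then $\mathbb E[e_i]\le6\varepsilon$. Any contrast with bound $\Omega$, run in a wave $t$ after Step 1, satisfies*
$$\big|\mathbb E_{t-1}[Z_i]-\mathbb E_{t-1}[\omega g_i((P\pi)_i)]\big|\le\Omega e_i,\qquad\mathbb E[Z_i^2]\le16\Omega^2 .$$

*Proof.* In Step 1, $D_{it}-\frac12$ has conditional mean zero given $(\mathcal F_{t-1},\nu_t)$. Therefore
$$\mathbb E_{t-1}\big[4(D_{it}-\tfrac12)Y_{it}\big]=b_i+\mathbb E[g_i((PD_t)_i)\mid D_{it}=1]-\mathbb E[g_i((PD_t)_i)\mid D_{it}=0].$$
This is within $P_{ii}\le\rho$ of $b_i$, since $g_i$ is 1-Lipschitz. The variable $4(D_{it}-\frac12)Y_{it}$ has $L^2$ norm at most 6. Clipping can only reduce the error, so $\mathbb E|\hat b_i-b_i|\le\rho+6/\sqrt m$ and $\mathbb E[e_i]\le6\varepsilon$.

For a contrast, $Z_i=\omega\{(b_i-\hat b_i)D_{it}+g_i((PD_t)_i)+\nu_{it}\}$. The first term is at most $\Omega|\hat b_i-b_i|$ in absolute value. Given $(\omega,\pi)$, the mean of $g_i((PD_t)_i)$ is within $\rho$ of $g_i((P\pi)_i)$. Assumption 2.1(ii) gives $\mathbb E_{t-1}[\omega\nu_{it}]=0$. Finally, $|Z_i|\le\Omega(3+|\nu_{it}|)$. ∎

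**Lemma A.2 (Linearization).** *Let $\lambda_i=\mathbb E[g_i'(a)]$, with $a$ as in (2). For every $v\in[-1,1]^N$, the contrast in direction $v$ satisfies*
$$\big|\mathbb E[\omega g_i((P\pi)_i)]-\lambda_i(Pv)_i\big|\le4^{-k}.$$
*If $i$ is responsive, then $|\lambda_i|\ge\kappa$.*

*Proof.* Extend $g_i$ to $\mathbb R$ as a 1-Lipschitz function, and let $G(y)=\mathbb E[g_i(a+y)]$. Then $G'(0)=\lambda_i$.

Averaging a continuous function $f$ over a uniform shift in $[-h,h]$ gives a function with derivative $\{f(y+h)-f(y-h)\}/(2h)$. So $G$ has $2k+1$ continuous derivatives, and $G^{(2k+1)}$ is the result of applying this difference quotient $2k+1$ times to $g_i(\beta_0+\cdot)$. The first quotient is bounded by 1, and each further one multiplies the supremum by at most $1/h$. Thus $|G^{(2k+1)}|\le h^{-2k}$.

Let $x=(Pv)_i\in[-1,1]$ and $f(u)=G(uhx)$. Then $f'(0)=h\lambda_ix$ and $|f^{(2k+1)}|\le h$. Since $P\mathbf 1=\mathbf 1$,
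$$\mathbb E[\omega g_i((P\pi)_i)]=h^{-1}\sum_\ell c_\ell f(\ell).$$
Let $Q$ be the polynomial of degree at most $2k$ that interpolates $f$ at $-k,\dots,k$. Differentiating the Lagrange basis at zero gives $Q'(0)=\sum_\ell c_\ell f(\ell)$. For $|u|\le k$, the Lagrange remainder formula gives
$$|f(u)-Q(u)|\le\frac{h}{(2k+1)!}\prod_{\ell=-k}^k|u-\ell| .$$
Divide by $|u|$ and let $u\to0$. This yields $|f'(0)-Q'(0)|\le h\,(k!)^2/(2k+1)!\le h4^{-k}$, because $(2k+1)\binom{2k}{k}\ge4^k$.

The last claim holds because $a$ has a density supported in $[\beta_0-\kappa,\beta_0+\kappa]$. ∎

#### A.1.2 Lemmas for the adaptive experiment

**Lemma A.3 (Geometric grids preserve half of any gain).** *Let $g$ be concave and 1-Lipschitz on $[0,1]$, and let $c\in[0,1]$ and $L\ge1$. Let $\tilde g$ interpolate $g$ linearly between the knots $c$ and $c+2^{-l}(o-c)$, for $o\in\{0,1\}$ and $0\le l\le L$. Then $\tilde g$ is concave and 1-Lipschitz, $\tilde g\le g$, and for all $x\in[0,1]$,*
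$$\tilde g\Big(\frac{c+x}2\Big)\ge\frac{g(c)+g(x)}2-2^{1-L}.$$

*Proof.* The first claims are standard properties of linear interpolation of a concave Lipschitz function. For the inequality, the case $x=c$ is immediate, and by symmetry we may assume $x>c$. Let $u=(c+x)/2$ and $z_l=c+2^{-l}(1-c)$.

If $u<z_L$, then $u-c<2^{-L}$. The Lipschitz bounds give $\tilde g(u)\ge g(c)-2^{-L}$ and $\{g(c)+g(x)\}/2\le g(c)+2^{-L}$.

Otherwise, $z_l\le u\le z_{l-1}$ for some $1\le l\le L$. Since $z_{l-1}-c=2(z_l-c)\le x-c$, both knots lie in $[c,x]$. On this interval $g$ lies above the chord joining $(c,g(c))$ to $(x,g(x))$. Hence $\tilde g(u)$ is at least the value of the chord at $u$, which is $\{g(c)+g(x)\}/2$. ∎

The next lemma uses Theorem 3.1, whose proof relies only on Lemmas A.1 and A.2.

**Lemma A.4 (Optimization step).** *In any epoch, let $\hat V(\pi)=N^{-1}\sum_i\{\hat b_i\pi_i+\hat g_i((P\pi)_i)\}$. For every $\pi^\circ\in\Pi$ that is determined before Step (d),*
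$$\mathbb E\big[\hat V(\pi^\circ)-\hat V(\pi^+)\big]\le\frac{30R\Lambda}{\sqrt m}+3\mathbb E[\bar\delta].$$

*Proof.* Let $\hat g_i^*(y)=\max_{x\in[0,1]}\{\hat g_i(x)-yx\}$. This function is convex, and $-\chi_i^s$ is a subgradient at $y_i^s$. Since $\hat g_i$ is concave and 1-Lipschitz, $\hat g_i(x)=\min_{|y|\le1}\{xy+\hat g_i^*(y)\}$. Therefore
$$N\hat V(\pi)=\min_{y\in[-1,1]^N}\Phi(\pi,y),\qquad\Phi(\pi,y)=\hat b^\top\pi+y^\top P\pi+\sum_i\hat g_i^*(y_i).$$
Let $y^\circ$ attain the minimum at $\pi^+$. Since $\Phi$ is affine in $\pi$ and convex in $y$,
$$
\begin{aligned}
mN\{\hat V(\pi^\circ)-\hat V(\pi^+)\}&\le\sum_s\{\Phi(\pi^\circ,y^s)-\Phi(\pi^s,y^\circ)\}\\
&\le\sum_s(\hat b+P^\top y^s)^\top(\pi^\circ-\pi^s)+\sum_s(P\pi^s-\chi^s)^\top(y^s-y^\circ).
\end{aligned}\tag{4}
$$

*Measured gradients.* Projections are nonexpansive. Expanding $\|\pi^{s+1}-\pi^\circ\|_r^2$ and summing over $s$ gives, on every sample path,
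$$\sum_s(\hat b+q^s)^\top(\pi^\circ-\pi^s)\le\frac{NR}{2\alpha}+\frac\alpha2\sum_{s,j}\frac{(\hat b_j+q_j^s)^2}{r_j}.$$
The same argument in the Euclidean norm gives
$$\sum_s(p^s-\chi^s)^\top(y^s-y^\circ)\le\frac N{2\alpha}+\frac\alpha2\sum_{s,j}(p_j^s-\chi_j^s)^2 .$$
By Theorem 3.1, $\mathbb E[(\hat b_j+q_j^s)^2]\le25r_j^2\Lambda^2$ and $\mathbb E[(p_j^s-\chi_j^s)^2]\le25\Lambda^2$. The two right-hand sides thus have expectations at most $13NR\Lambda\sqrt m$ and $13N\Lambda\sqrt m$.

*Measurement errors.* The vectors $\pi^\circ$, $\pi^s$ and $y^s$ are determined before $q^s$ is measured, and $|\pi_j^\circ-\pi_j^s|\le1$. Hence
$$\mathbb E\big[(P^\top y^s-q^s)^\top(\pi^\circ-\pi^s)\big]\le N\mathbb E[\bar\delta].$$
Let $\bar p^s$ be the conditional mean of $p^s$ given the past. Then
$$\sum_s(P\pi^s-p^s)^\top(y^s-y^\circ)\le2mN\bar\delta+\sum_s(\bar p^s-p^s)^\top y^s+\Big\|\sum_s(\bar p^s-p^s)\Big\|_1 .$$
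The middle term has mean zero. The last has mean at most $4N\Lambda\sqrt m$, by the averaging bound.

Substituting these bounds in (4) and dividing by $mN$ proves the lemma. ∎

### A.2 Proofs of the main results

#### A.2.1 Proof of Theorem 3.1

By Lemmas A.1 and A.2, the contrast in direction $v$ satisfies
$$\big|\mathbb E_{t-1}[Z_j]-\lambda_j(Pv)_j\big|\le4^{-k}+\Omega e_j. \tag{5}$$
Taking $v=\mathbf 1$ and using the averaging bound,
$$\mathbb E|\tilde\lambda_j-\lambda_j|\le4^{-k}+6\Omega\varepsilon+4\Omega/\sqrt m\le11\Omega\varepsilon. \tag{6}$$

If $j$ is responsive, then $|\lambda_j|\ge\kappa$, so $|\hat\lambda_j-\tilde\lambda_j|\le|\lambda_j-\tilde\lambda_j|$. Otherwise we use $|\hat\lambda_j-\tilde\lambda_j|\le\kappa\le|\hat\lambda_j|$. In both cases,
$$\frac{|\hat\lambda_j-\lambda_j|}{|\hat\lambda_j|}\le1\{j\text{ not responsive}\}+\frac{2|\tilde\lambda_j-\lambda_j|}{\kappa}.$$
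Since $|(Pv)_j|\le1$, this and (5) bound the conditional bias of $\mathrm{Probe}_j(v)$ by
$$\delta_j^0=1\{j\text{ not responsive}\}+\frac{2|\tilde\lambda_j-\lambda_j|+4^{-k}+\Omega e_j}{\kappa}.$$
By (6) and Lemma A.1, $\mathbb E[\delta_j^0]\le1\{j\text{ not responsive}\}+29\Lambda\varepsilon$.

For the echo, $v/r\in[-1,1]^N$, and
$$\big|r_j\big(P(v/r)\big)_j-(P^\top v)_j\big|=\Big|\sum_i\Big(\frac{r_j}{r_i}P_{ji}-P_{ij}\Big)v_i\Big|\le\xi_j,\qquad\xi_j=\sum_i\Big|P_{ij}-\frac{r_j}{r_i}P_{ji}\Big| .$$
Set $\delta_j=r_j\delta_j^0+\xi_j$. This bounds both biases, since $r_j\ge1$. Averaging over $j$ gives $\mathbb E[\bar\delta]\le29R\Lambda\varepsilon+\zeta$. The second-moment bounds follow from Lemma A.1 and $|\hat\lambda_j|\ge\kappa$. ∎

#### A.2.2 Proof of Corollary 1

Let $x=P\pi$ and $s_i=g_i'(x_i)$. The difference quotient $\{g_i(x_i+\eta)-g_i(x_i-\eta)\}/(2\eta)$ is within $\eta$ of $s_i$. Lemma A.1, with bound $1/\eta$, and the averaging bound give $\mathbb E|\hat s_i-s_i|\le\eta+10\varepsilon/\eta$.

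Since $P$ is nonnegative with unit row sums, $\|P^\top w\|_1\le\|w\|_1$ for all $w$. Theorem 3.1 and the averaging bound then give
$$\frac1N\mathbb E\|\hat M-M(\pi)\|_1\le6\varepsilon+\frac1N\mathbb E\|\hat s-s\|_1+\mathbb E[\bar\delta]+\frac{4R\Lambda}{\sqrt m}. \tag{7}$$
Collecting terms proves the claim. ∎

#### A.2.3 Proof of Theorem 4.1

Regret is at most 4, so (3) is immediate when $m=0$, that is, when $T<9L^2$. Suppose $m\ge1$. Then $m\ge T/(18L^2)$ and $4^{-k}\le m^{-1/2}$.

Let $\pi^*$ maximize $V$ over $\Pi$, and let $V^*=V(\pi^*)$. The function $V$ is concave, so Jensen's inequality gives $W^*\le V^*$. Also $W\ge V-\rho$. It therefore suffices to bound $V^*-\mathbb E[V(\hat\pi)]$.

Write $B=R\Lambda\varepsilon+\zeta$. Fix an epoch with starting policy $\bar\pi$, and let $\bar x=P\bar\pi$.

**Step 1: accuracy of the fit.** Let $w_i=|\hat x_i-\bar x_i|$, with average $\bar w$. By Theorem 3.1 and the averaging bound,
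$$\mathbb E[\bar w]\le\mathbb E[\bar\delta]+4\Lambda/\sqrt m\le CB .$$

The contrast in Step (b) targets $u_i^{o,l}=g_i(\bar x_i+2^{-l}(o-\bar x_i))-g_i(\bar x_i)$. By Lemma A.1, $\hat u_i^{o,l}-u_i^{o,l}$ is the sum of a term bounded by $2e_i$ and a term with $L^2$ norm at most $8/\sqrt m$. Bounding a maximum by the root of the sum of squares,
$$\mathbb E\max_{o,l}|\hat u_i^{o,l}-u_i^{o,l}|\le12\varepsilon+8\sqrt{(2L+2)/m}\le28\sqrt L\,\varepsilon. \tag{8}$$
Since $g_i$ is 1-Lipschitz,
$$\psi_i:=\max_{o,l}\big|g_i(z_i^{o,l})-g_i(\hat x_i)-\hat u_i^{o,l}\big|\le2w_i+\max_{o,l}|\hat u_i^{o,l}-u_i^{o,l}| .$$

Let $\tilde g_i$ be the interpolant of $g_i$ from Lemma A.3, with $c=\hat x_i$. The function $\tilde g_i-g_i(\hat x_i)$ is feasible in Step (c) and has objective value $\psi_i$. It therefore differs from $\hat g_i$ by at most $2\psi_i$ at every knot, and hence everywhere.

Define $\tilde V(\pi)=N^{-1}\sum_i\{b_i\pi_i+\tilde g_i((P\pi)_i)\}$. For all $\pi$,
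$$\Big|\tilde V(\pi)-\hat V(\pi)-\frac1N\sum_ig_i(\hat x_i)\Big|\le\Delta:=\frac1N\sum_i\big(|\hat b_i-b_i|+2\psi_i\big). \tag{9}$$
Since $\sqrt L\le\Lambda$, we have $\mathbb E[\Delta]\le CB$.

**Step 2: each epoch halves the gap.** Let $\pi^\circ=(\bar\pi+\pi^*)/2\in\Pi$ and $x^*=P\pi^*$. Apply Lemma A.3, and use the Lipschitz property to replace $\hat x_i$ by $\bar x_i$ on both sides. This gives
$$\tilde g_i\Big(\frac{\bar x_i+x_i^*}2\Big)\ge\frac{g_i(\bar x_i)+g_i(x_i^*)}2-2^{1-L}-w_i .$$
Averaging over $i$ yields $\tilde V(\pi^\circ)\ge\{V(\bar\pi)+V^*\}/2-2^{1-L}-\bar w$.

Since $V\ge\tilde V$, inequality (9) gives
$$V(\pi^+)\ge\tilde V(\pi^+)\ge\tilde V(\pi^\circ)-2\Delta-\{\hat V(\pi^\circ)-\hat V(\pi^+)\}.$$
Combining the last two bounds,
$$V^*-V(\pi^+)\le\frac{V^*-V(\bar\pi)}2+2^{1-L}+\bar w+2\Delta+\{\hat V(\pi^\circ)-\hat V(\pi^+)\}. \tag{10}$$
The policy $\pi^\circ$ is determined at the start of the epoch, so Lemma A.4 applies. Together with Step 1 and $2^{-L}\le1/T\le\varepsilon$, it gives
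$$\mathbb E[V^*-V(\pi^+)]\le\tfrac12\,\mathbb E[V^*-V(\bar\pi)]+CB .$$

**Step 3: conclusion.** The initial gap is at most 4. After $L$ epochs,
$$\mathbb E[V^*-V(\hat\pi)]\le4\cdot2^{-L}+2CB .$$
Finally, $\Lambda\le8L^2/\kappa^2$, $\varepsilon\le\rho+\sqrt{18}\,L/\sqrt T$ and $L\le3\log T$. This proves (3).

**Observed network.** Set $\hat x=P\bar\pi$ in Step (a), and let $\pi^+$ maximize $\hat V$ over $\Pi$ exactly. No probes or echoes are needed. Then $\bar w=0$, the last term in (10) is nonpositive, and (8) gives $\mathbb E[\Delta]\le C\sqrt L\,\varepsilon$. The same recursion bounds the regret by $C\sqrt L\,\varepsilon$. The case $m=0$ is again immediate. ∎

#### A.2.4 Proof of Proposition 4.2

The new contrast has bound $\Omega=2$ and satisfies $\mathbb E[\omega g_i((P\pi)_i)]=s_i(Pv)_i$ exactly. The proof of Theorem 3.1 therefore applies with $\lambda_i=s_i$, with $\Lambda=2/\kappa$, and without the term $4^{-k}$. In particular, (6) gives $\mathbb E|\hat s_i-s_i|\le20\varepsilon$.

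Let $M=b+P^\top s$. As in (7),
$$N^{-1}\mathbb E\|\hat M-M\|_1\le26\varepsilon+33R\Lambda\varepsilon+\zeta\le79R\varepsilon/\kappa+\zeta .$$
Here $\rho=\max_iP_{ii}$ and $W(\pi)=V(\pi)=M^\top\pi/N$. For an optimal $\pi^*\in\Pi$, the definition of $\hat\pi$ gives
$$M^\top(\pi^*-\hat\pi)\le(M-\hat M)^\top(\pi^*-\hat\pi)\le\|\hat M-M\|_1 .$$
Dividing by $N$ and taking expectations proves the claim. ∎

#### A.2.5 Proof of Theorem 5.1

The upper bounds follow from Theorem 4.1 and Corollary 2. We prove the lower bounds.

**Instances.** Write $N=4n$, so that $T\le n$. There are $2n$ *senders* $j$, grouped in $n$ pairs, and $2n$ *receivers* $i$. Each sender has an unknown sign $\theta_j$, and the two signs in a pair are opposite. Each receiver has a known sign $\tau_i$, with $\sum_i\tau_i=0$.

Links join only senders to receivers. Spillovers are linear with slopes $s$, and shocks are independent standard normal. Thus $\rho=0$ and $W(\pi)=V(\pi)=M^\top\pi/N$, where $M=b+P^\top s$. Unless stated otherwise, $b_i=-1$, $b_j=-1/2$, and all slopes equal $1/2$. For a parameter $\epsilon\in[0,1]$, consider four families.

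- **(A)** $P_{ij}=P_{ji}=(1+\epsilon\tau_i\theta_j)/(2n)$ and $s_i=1/2+\tau_i/4$. Then $\zeta=0$, $M_j=\epsilon\theta_j/4$ and $M_i=-1/2$.
- **(B)** $P_{ij}=(1+\epsilon\theta_j)/(2n)$ and $P_{ji}=1/(2n)$. Then $\zeta=\epsilon$ and $M_j=\epsilon\theta_j/2$. For $\epsilon<1$, this $P$ is also the row normalization of the undirected network $A_{ij}=A_{ji}=1+\epsilon\theta_j$, whose degrees are not reported.
- **(C)** As in (A), but senders have slope zero. Then $\zeta=1/2$ and $M_j=\epsilon\theta_j/4$.
- **(D)** $P_{ij}=P_{ji}=1/(2n)$ and $b_j=-1/2+\epsilon\theta_j/4$. Then $P$ does not depend on $\theta$, $\zeta=0$ and $M_j=\epsilon\theta_j/4$.

In each family all rows of $P$ sum to one, because $\sum_j\theta_j=\sum_i\tau_i=0$.

**Reduction to testing.** Fix a design, and draw $\theta$ uniformly. Let $\mathbb P_\theta$ be the law of the data, and let $\theta^j$ be $\theta$ with both signs in $j$'s pair reversed. Let $K$ be the average of $\mathrm{KL}(\mathbb P_\theta\|\mathbb P_{\theta^j})$ over $\theta$ and over senders $j$.

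For any statistic $\hat\pi\in[0,1]^N$, linearity gives
$$W^*-V(\hat\pi)=\frac1N\sum_{u=1}^N|M_u|\,\big|\hat\pi_u-1\{M_u>0\}\big|. \tag{11}$$
For each sender $j$, the expectations of $|\hat\pi_j-1\{M_j>0\}|$ under $\theta$ and under $\theta^j$ sum to at least $1-\mathrm{TV}(\mathbb P_\theta,\mathbb P_{\theta^j})$. Senders are half of the population and have $|M_j|\ge\epsilon/4$. By the inequalities of Pinsker and Jensen, the average regret is at least $(\epsilon/16)(1-\sqrt{K/2})$. Hence
$$K\le1\quad\Longrightarrow\quad\text{average regret}\ge\epsilon/60. \tag{12}$$

**Divergences.** By the chain rule, the divergence equals one half of the expected sum, over people and waves, of the squared changes in conditional mean outcomes. This holds for every adaptive, randomized design.

In (A), (B) and (C), reversing a pair changes each receiver's mean by at most $\epsilon/n$. The receivers therefore contribute at most $\epsilon^2T/n\le\epsilon^2$ in total.

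In (B) and (C), no sender's mean changes. In (A), only the means of the two reversed senders change. Each changes by at most $\epsilon f_t$ in wave $t$, where $f_t\in[0,1]$ is the share of receivers treated. In (D), only two means change, each by at most $\epsilon/2$. Therefore
$$K_{\rm A}\le\epsilon^2\Big(1+\sum_t\mathbb E[f_t]\Big),\qquad K_{\rm B}\le\epsilon^2,\qquad K_{\rm C}\le\epsilon^2,\qquad K_{\rm D}\le\epsilon^2T/4,$$
where the expectation also averages over $\theta$.

**Out-of-sample bounds.** Family (D) with $\epsilon=T^{-1/2}$ and (12) give $\mathcal R(z)\ge\mathcal R^{\rm links}(z)\ge T^{-1/2}/60$. Family (B) with $\epsilon=z$ gives $\mathcal R(z)\ge z/60$. Averaging these two bounds proves the lower bound on $\mathcal R(z)$. Family (C) with $\epsilon=1$ gives the constant bound in Remark 2.

**In-sample bound.** Use family (A) with $\epsilon=T^{-1/3}/3$. By linearity, in-sample regret is the expectation of (11) with $\hat\pi=T^{-1}\sum_tD_t$. Let $\varrho$ be its average over $\theta$.

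The receivers' terms in (11) give $\sum_t\mathbb E[f_t]\le4T\varrho$. If $\varrho\le T^{-1/3}$, then $K_{\rm A}\le\epsilon^2(1+4T^{2/3})\le5/9$, and (12) gives $\varrho\ge T^{-1/3}/180$. If $\varrho>T^{-1/3}$, this bound holds trivially. ∎
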